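\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\rest}{\restriction}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\su}{\subseteq}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\step}[1]{\medskip\noindent$(*)_{#1}$\ }
\newcommand{\why}[1]{\smallskip\noindent\emph{Proof of $(*)_{#1}$.}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Lower bounds from a generic subgraph]
{Lower bounds on coloring numbers from a generic subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah showed that a large family of large sets with small pairwise
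intersections yields, in a forcing extension, a graph whose coloring number
exceeds an iterated exponential of its list-chromatic number. We give a short
proof. Instead of coloring the incidence graph of the family, we force a
subgraph of it together with all the required colorings.

No forcing axiom and no induction through the intermediate cardinals is needed.
Moreover, sets of size $\beth_m(\theta)$ now give list-chromatic number $\theta$
and coloring number above $\beth_m(\theta)$, where size $\beth_{2m+1}(\theta)$
was required before.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{list-chromatic number} $\chi_\ell(G)$ of a graph $G$ is the least
$\kappa$ such that, however each vertex is given a list of $\kappa$ colors, $G$
can be properly colored from the lists. The \emph{coloring number} $\Col(G)$ is
the least $\kappa$ for which the vertices can be well-ordered so that each has
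fewer than $\kappa$ earlier neighbors. Greedy coloring gives
$\chi_\ell(G)\le\Col(G)$.

In the other direction, Alon \cite{A} bounded the coloring number of a finite
graph by an exponential in its list-chromatic number. Suppose now that
$\chi_\ell(G)=\kappa$ is infinite. Under the GCH, work of Erd\H os and Hajnal
\cite{EH} gives $\Col(G)\le\kappa^{++}$, which Komj\'ath \cite{Kom} lowered to
$\kappa^+$. In ZFC, Kojman \cite{Koj} obtained $\Col(G)\le\beth_\omega(\kappa)$
from Shelah's Revised GCH theorem (RGCH) \cite{Sh460}. Shelah \cite{Sh1052} then
showed by forcing that bounds of this kind have consequences in cardinal
arithmetic. In particular, replacing $\beth_\omega$ by some $\beth_m$ would
require progress in pcf theory.

We reprove the two theorems on which this rests, Theorems 2.1 and 2.2 of
\cite{Sh1052}, with the following gains:
\begin{enumerate}
\item the forcing is one Levy collapse followed by one explicit poset, whose
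chain condition is a $\Delta$-system argument;
\item in the first theorem the loss from $\beth_{2m+1}$ to $\beth_m$
disappears, and in both the assumption $\kappa<\theta=\theta^{<\kappa}$ is
weakened to $\kappa\le\theta$.
\end{enumerate}

\subsection{Description of the reduction}

\begin{definition}
A family $\A$ of sets is a \emph{$\kappa$-family} if any two of its members
have fewer than $\kappa$ common elements. For $1\le m<\omega$, the statement
$\oplus_m$ says that whenever $\kappa$ is infinite and
$\partial=\beth_m(\kappa)\le\Upsilon$, every $\kappa$-family
$\A\su[\Upsilon]^\partial$ has size at most $\Upsilon$.
\end{definition}

This is $\oplus^2_m$ of \cite{Sh1052}. To see the connection with pcf theory,
let $\mathfrak a_i$ ($i<\partial$) be finite sets of regular cardinals in
$(\partial,\Upsilon]$, with union $\mathfrak a$, such that the union of any
$\kappa$ of them has $\max\pcf>\Upsilon$. Since $\prod\mathfrak a$ is
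$\Upsilon^+$-directed modulo $J_{<\Upsilon^+}[\mathfrak a]$ (see \cite{AM}), it
contains a sequence $\langle f_\alpha:\alpha<\Upsilon^+\rangle$ increasing
modulo this ideal. The sets $\{(i,f_\alpha\rest\mathfrak a_i):i<\partial\}$
form a $\kappa$-family of size $\Upsilon^+$ on $\Upsilon$ points. The proofs
below use only the family.

Theorem \ref{finite} with $\theta=\kappa$ gives at once:

\begin{conclusion}
If in every forcing extension $\Col(G)\le\beth_m(\chi_\ell(G))$ whenever
$\chi_\ell(G)$ is infinite, then $\oplus_m$ holds.
\end{conclusion}

Shelah keeps the incidence graph of $\A$ fixed. He colors it by approximations
with small closed domains, and for that he must know that its small subgraphs
can be colored. This is arranged by climbing through a sequence of cardinals,
forcing at each of them the axiom of \cite{Sh546} and verifying a game-theoretic
chain condition. At $\beth_\omega$ a singular compactness argument is added.

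Here the conditions also choose the edges. We admit only approximations whose
coloring number is at most $\kappa$, so there is nothing to climb. Two
approximations are amalgamated without adding any edge, so their colorings
cannot clash outside their common part. Little is lost by omitting edges: by
genericity each member of $\A$ keeps $\partial$ neighbors, and this alone makes
the coloring number large.

Forcing with partial list colorings on closed domains is taken from
\cite[Lemma 2.9]{Sh1052}; Usuba \cite[\S5]{U} also forces list colorings of a
given graph, in his work on reflection. Generic thinning of an almost disjoint
family goes back to Baumgartner \cite{B}, and Claim \ref{graphs} is a standard
argument in the manner of \cite{EH}. What we add is to do the thinning and the
coloring together.

\subsection{Does forcing suffice at $\beth_\omega$?}

The hypothesis of Theorem \ref{omega} is refutable in ZFC. The interest of the
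theorem is that the refutation follows from Kojman's bound. Our forcing proves
this for $\Upsilon\ge\beth_{\omega+1}(\theta)$.

For smaller $\Upsilon$ we have no forcing proof, because collapsing
$\beth_{\omega+1}(\theta)$ to $\beth_\omega(\theta)^+$ also collapses
$\Upsilon^+$. The argument in \cite{Sh1052} passes through the same collapse
(see Stage B in the proof of its Theorem 2.12). To cover the statement in this
range too, we end by refuting the hypothesis directly, in Claim \ref{rest}.
That claim is Shelah's, and is needed nowhere else.

\section{Proofs}

\begin{theorem}\label{finite}
Let $\aleph_0\le\kappa\le\theta$, $1\le m<\omega$ and
$\Upsilon\ge\partial\ge\beth_m(\theta)$. If there is a $\kappa$-family
$\A\su[\Upsilon]^\partial$ of size $\Upsilon^+$, then some forcing extension
contains a graph $G$ with $\chi_\ell(G)=\theta$ and $\Col(G)>\beth_m(\theta)$.
\end{theorem}

\begin{theorem}\label{omega}
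Let $\aleph_0\le\kappa\le\theta$ and $\Upsilon\ge\partial>\beth_\omega(\theta)$.
If there is a $\kappa$-family $\A\su[\Upsilon]^\partial$ of size $\Upsilon^+$,
then some forcing extension contains a graph $G$ with $\chi_\ell(G)=\theta$ and
$\Col(G)>\partial>\beth_\omega(\theta)$.
\end{theorem}

In the conclusions, the beth numbers are those of the extension. Theorem 2.1 of
\cite{Sh1052}, which gets $\Col(G)>\beth_\ell(\theta)$ from
$\partial=\beth_{2\ell+1}(\theta)$, follows by taking $m=2\ell+1$.\footnote{In
the arXiv text of \cite{Sh1052}, Theorem 2.2 gives the size of $\A$ as
$\partial^+$. This must be read as $\Upsilon^+$, in line with Theorem 2.12
there; otherwise pairwise disjoint sets would satisfy the hypothesis.}

\medskip\noindent\textbf{Convention}: The infinite cardinal $\kappa$ is fixed.
Subgraphs need not be induced. In a forcing notion, $p\le q$ means that $q$ is
stronger. A chain is \emph{continuous} if its terms at limit indices are the
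unions of the earlier terms.

\begin{definition}
A graph $H$ is \emph{sparse} if $\Col(H)\le\kappa$. We write $K\sq H$ if $K$ is
an induced subgraph of $H$ and every vertex of $H$ outside $K$ has fewer than
$\kappa$ neighbors in $K$.
\end{definition}

The relation $\sq$ is a partial order, with the empty graph at the bottom.

\begin{claim}\label{graphs}
\begin{enumerate}
\item[(a)] The union $H$ of a continuous $\sq$-increasing chain of sparse graphs
$H_i$ is sparse, and $H_i\sq H$ for all $i$.
\item[(b)] Suppose that $H_0,H_1$ are sparse and $K\sq H_0,H_1$, where the
vertices of $K$ are exactly their common vertices. Then $H_0\cup H_1$ is sparse
and $H_0,H_1\sq H_0\cup H_1$.
\item[(c)] Suppose that $H$ is sparse, $K\sq H$, and each vertex of $H$ has a
list of $\kappa$ colors. Then every proper coloring of $K$ from the lists
extends to one of $H$.
\end{enumerate}
\end{claim}

\begin{proof}
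The assertions about $\sq$ are immediate. For (a), arrange the vertices in
consecutive blocks $H_0$ and $H_{i+1}\setminus H_i$; by continuity these exhaust
$H$. Order each block by a well-ordering witnessing that it is sparse. A vertex
then has fewer than $\kappa$ neighbors in earlier blocks, and fewer than
$\kappa$ earlier neighbors in its own. For (b), do the same with the two blocks
$H_0$ and $H_1\setminus K$. For (c), color $H\setminus K$ greedily along a
well-ordering witnessing that $H$ is sparse. At each vertex fewer than $\kappa$
colors are forbidden.
\end{proof}

\begin{lemma}[Main Lemma]\label{main}
Let $\kappa<\mu=\mu^{<\mu}\le\partial\le\Upsilon$, and let
$\A\su[\Upsilon]^\partial$ be a $\kappa$-family of size $\lambda>\Upsilon$.
There is a $\mu^+$-c.c.\ forcing which adds no sequences of ordinals of length
$<\mu$ and adds a graph $H$ with $\chi_\ell(H)\le\kappa$ and $\Col(H)>\partial$.
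\end{lemma}

\begin{proof}
Let $G_\A$ be the graph on the disjoint union $W$ of $\Upsilon$ and $\A$ in
which $x$ is joined to $A$ when $x\in A$. As $\A$ is a $\kappa$-family, any
$\kappa$ vertices of $G_\A$ have fewer than $\kappa$ common neighbors. A
\emph{list assignment} will mean a function $L:W\times\kappa\to\lambda$ that is
one-to-one in the second variable; the list of $v$ is the range of $L(v,\cdot)$.

A \emph{precondition} is a pair $p=(H^p,\langle c^p_\eta:\eta\in u^p\rangle)$,
where
\begin{itemize}
\item $H^p$ is a sparse subgraph of $G_\A$ with fewer than $\mu$ vertices;
\item $u^p$ is a set of fewer than $\mu$ ordinals;
\item each $c^p_\eta$ is a proper coloring, with colors in $\lambda$, of some
graph $K\sq H^p$.
\end{itemize}
Call $p$ \emph{full} if every $c^p_\eta$ colors all of $H^p$. Put $p\le q$ if
$H^p\sq H^q$, $u^p\su u^q$, and $c^p_\eta\su c^q_\eta$ for all $\eta\in u^p$.
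Unions of preconditions are taken coordinatewise. The restriction $p\rest\eta$
keeps $H^p$ and the colorings with index below $\eta$.

We define posets $\PP_\xi$ by recursion, using for each $\eta$ a
$\PP_\eta$-name $\dot L_\eta$ for a list assignment. A precondition $p$ belongs
to $\PP_\xi$ if $u^p\su\xi$ and, for every $\eta\in u^p$,
\[
p\rest\eta\in\PP_\eta\quad\text{and}\quad
p\rest\eta\Vdash_{\PP_\eta}\text{``$c^p_\eta$ takes its colors from the lists
$\dot L_\eta$''}.
\]
Thus $\PP_\eta=\{p\rest\eta:p\in\PP_\xi\}\su\PP_\xi$ for $\eta<\xi$. The names
will be chosen after $(*)_5$; until then they are arbitrary.

\step1 Let $r$ be a precondition with $u^r\su\xi$. If each value $c^r_\eta(v)$
is already assigned by some $p\in\PP_\xi$ with $p\le r$, then $r\in\PP_\xi$.

\why1 Check the requirement by induction on $\eta\in u^r$. The induction
hypothesis gives $r\rest\eta\in\PP_\eta$, and $r\rest\eta$ forces whatever the
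conditions $p\rest\eta$ force.

\medskip
The next two facts follow from $(*)_1$. The unions in them are preconditions
by the transitivity of $\sq$ and by Claim \ref{graphs}(a), respectively.

\step2 If $\eta<\xi$, $p\in\PP_\xi$ and $p\rest\eta\le q\in\PP_\eta$, then
$p\cup q\in\PP_\xi$ extends both $p$ and $q$. Hence $\PP_\eta$ is a complete
subforcing of $\PP_\xi$.

\step3 The union of a continuous increasing chain of fewer than $\mu$ full
conditions of $\PP_\xi$ is a full condition extending all of them.

\step4 The full conditions are dense in $\PP_\xi$, and $\PP_\xi$ adds no
sequences of ordinals of length $<\mu$.

\why4 The second assertion follows from the first by $(*)_3$: decide the terms
of the sequence one at a time along a continuous chain of full conditions. We
prove the first by induction on $\xi$. All conditions of $\PP_0$ are full. So
let $\xi>0$ and $p\in\PP_\xi$; we may assume that $p$ lies in no earlier
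$\PP_\eta$.

Suppose $\xi=\eta+1$. By the induction hypothesis there are full conditions
$q_0\le q_1\le\cdots$ in $\PP_\eta$, above $p\rest\eta$, such that $q_{n+1}$
decides the lists that $\dot L_\eta$ gives to the vertices of $H^{q_n}$. Their
union $q$ is full and decides the lists of all vertices of $H^q$. The coloring
$c^p_\eta$ respects these lists, and its domain is some $K\sq H^p\sq H^q$. By
Claim \ref{graphs}(c) it extends to a proper coloring of $H^q$ from these lists.
Appending this coloring to $q$ at $\eta$ gives a full extension of $p$.

Suppose $\xi$ is a limit. Then $u^p$ is cofinal in $\xi$, so there is an
increasing continuous sequence $\langle\xi_i:i\le\delta\rangle$ with
$\xi_\delta=\xi$ and $\delta<\mu$ a limit. Choose a continuous increasing chain
of full conditions $q_i\in\PP_{\xi_i}$ with $q_i\ge p\rest\xi_i$. Start with the
induction hypothesis, at successors apply it to $q_i\cup(p\rest\xi_{i+1})$, and
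at limits use $(*)_3$. Then $q_\delta$ is a full extension of $p$.

\step5 $\PP_\xi$ satisfies the $\mu^+$-c.c.

\why5 Again use induction on $\xi$. Take $\mu^+$ conditions, which we may assume
are full. Since $\mu^{<\mu}=\mu$, we may assume that their vertex sets form a
$\Delta$-system with root $R$, and their sets $u^p$ a $\Delta$-system with root
$u$.

For $\eta\in u$ and $v\in R$, the chain condition of $\PP_\eta$ leaves at most
$\mu$ possible members of the list that $\dot L_\eta$ gives to $v$, and so at
most $\mu$ possible values of $c^p_\eta(v)$. We may therefore assume that all
our conditions induce the same graph $K$ on $R$ and have the same colorings
$c^p_\eta\rest R$ for $\eta\in u$.

At most $|R|^\kappa\cdot\kappa\le\mu$ vertices of $G_\A$ have $\kappa$ or more
neighbors in $R$, and each vertex outside $R$ occurs in at most one of our
conditions. After discarding at most $\mu$ conditions, we thus have $K\sq H^p$
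for all that remain.

Take two of them, $p$ and $q$, and let $r=p\cup q$. By Claim \ref{graphs}(b),
$H^r$ is sparse and $H^p,H^q\sq H^r$. For $\eta\in u$, the function
$c^p_\eta\cup c^q_\eta$ colors all of $H^r$, and it is proper because every edge
of $H^r$ is an edge of $H^p$ or of $H^q$. For any other $\eta\in u^r$,
$c^r_\eta$ is a proper coloring of $H^p$ or of $H^q$. So $r$ is a precondition
extending $p$ and $q$, and $r\in\PP_\xi$ by $(*)_1$.

\medskip
Now we choose the names, along with an increasing continuous sequence
$\langle\zeta_\alpha:\alpha\le\lambda^+\rangle$ starting at $0$. Given
$\PP_{\zeta_\alpha}$, let
$\langle\dot L_\eta:\zeta_\alpha\le\eta<\zeta_{\alpha+1}\rangle$ enumerate, up
to forced equality, all $\PP_{\zeta_\alpha}$-names for list assignments. By
$(*)_2$ these may be regarded as $\PP_\eta$-names. Let
$\PP=\PP_{\zeta_{\lambda^+}}$, let $\mathbf G\su\PP$ be generic, and put
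$H=\bigcup_{p\in\mathbf G}H^p$. By $(*)_4$ and $(*)_5$, all cardinals are
preserved.

By $(*)_1$, a condition can be extended by adding a new vertex with at most one
edge of $G_\A$, or by adding a new index $\eta$ with the empty coloring. In
particular the vertex set of $H$ is $W$.

\step6 $\chi_\ell(H)\le\kappa$.

\why6 Let lists of size $\kappa$ be given in the extension. After renaming the
colors, they come from a list assignment $L$. The values of a name for $L$ are
decided by $\lambda$ antichains, each of size at most $\mu$. All of these lie in
a single $\PP_{\zeta_\alpha}$ with $\alpha<\lambda^+$, so $L$ is the
interpretation of some $\dot L_\eta$. By $(*)_4$, for every $v\in W$ the full
conditions $p$ with $v\in H^p$ and $\eta\in u^p$ are dense. Hence
$\bigcup\{c^p_\eta:p\in\mathbf G,\ \eta\in u^p\}$ is a proper coloring of $H$
from the given lists.

\step7 $\Col(H)>\partial$.

\why7 Let $A\in\A$. In the ground model, split $A$ into $\partial$ pieces of
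size $\mu$. Any condition omits a point of any given piece, and we can add that
point with a single edge to $A$, having first added $A$ if necessary. So $A$ has
$\partial$ neighbors in $H$.

Suppose that some well-ordering of $W$ gives each vertex fewer than $\partial$
earlier neighbors. Then every $A\in\A$ is an earlier neighbor of some point of
$\Upsilon$. Hence $\lambda\le\Upsilon\cdot\partial=\Upsilon$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{finite} and \ref{omega}]
Let $\nu=\beth_{m-1}(\theta)$ for the first theorem and
$\nu=\beth_\omega(\theta)$ for the second. In both cases $\partial>\nu$. In the
first, $\Upsilon\ge2^\nu$. In the second, assume this for now.

Put $\mu=\nu^+$ and force with $\mathrm{Levy}(\mu,2^\nu)$. This poset is
$\mu$-closed and has size $2^\nu\le\Upsilon$, so it preserves $\Upsilon^+$. In
the extension, $\A$ is still a $\kappa$-family and
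\[
\kappa<2^\nu=\mu=\mu^{<\mu}\le|\partial|\le|\Upsilon|<|\A|.
\]
Now force as in Lemma \ref{main}, and let $G$ be the disjoint union of $H$ and
the complete graph on $\theta$ vertices.

Neither forcing adds $\nu$-sequences of ordinals. So $\theta$ remains a
cardinal, and $\nu$ remains $\beth_{m-1}(\theta)$ or $\beth_\omega(\theta)$,
respectively. The complete graph has list-chromatic number $\theta\ge\kappa$, so
$\chi_\ell(G)=\theta$. Finally $\Col(G)$ is a cardinal above $|\partial|$, so
$\Col(G)>\partial\ge\mu=2^\nu$, as both theorems require.

The remaining case of Theorem \ref{omega}, $\Upsilon<2^\nu$, cannot occur, by
the next claim with $\beta=\nu$.
\end{proof}

The following is a weak form of the RGCH \cite{Sh460}. The proof is modeled on
Shelah's argument in \cite{Sh829}, which is expounded in \cite{AM}. We include
it only to keep that last case self-contained.

\begin{claim}\label{rest}
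Let $\kappa<\beta\le\partial\le\Upsilon$, where $\beta$ is a strong limit
cardinal of countable cofinality. Then every $\kappa$-family
$\A\su[\Upsilon]^\partial$ has size at most $\Upsilon$.
\end{claim}

\begin{proof}
Call an infinite cardinal $\sigma<\beta$ \emph{good} for an ordinal $\gamma$ if
for every $\rho<\beta$ there is a family of at most $|\gamma|+\beta$ functions
$\rho\to\gamma$ such that every function $\rho\to\gamma$ is covered, as a set of
pairs, by at most $\sigma$ of them. It suffices to find $\sigma$ good for
$\Upsilon$. Indeed, take $\rho=(\sigma+\kappa)^+$. For $A\in\A$, an injection
$\rho\to A$ agrees with a member $\pi$ of the family on a set $Y$ of size
$\kappa$. The pair $(\pi,Y)$ determines $A$, and there are at most $\Upsilon$
such pairs.

Suppose that $\chi$ is the least ordinal with no good $\sigma$. It is a cardinal
$\ge\beta$, as $\aleph_0$ is good for all $\gamma<\beta$. No single $\sigma$ is
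good for unboundedly many $\gamma<\chi$, for then $\sigma+\cf\chi$ (if
$\cf\chi<\beta$) or $\sigma$ (otherwise) would be good for $\chi$. Hence
$\chi>\beta$ and $\cf\chi=\aleph_0$. Fix regular cardinals $\chi_n>\beta$
increasing to $\chi$.

\smallskip\emph{Stage A.} As $\aleph_0$ is not good for $\chi$, for some
$\iota<\beta$ we can choose $h_\alpha:\iota\to\chi$ ($\alpha<\chi^+$), none of
them covered by countably many earlier ones. The sets on which $h_\alpha$ agrees
with an earlier function generate a proper countably complete ideal $N$, and
$I=\{i:h_\alpha(i)<\chi_n\}\notin N$ for some $n$. Passing to $\chi^+$ of the
indices, assume that $N,n,I$ do not depend on $\alpha$. ``Null'' and ``a.e.''\
will refer to $N$.

Say that $g:I\to\chi$ is \emph{large on} $X\su I$ if there is a $\chi$-sequence
of functions which, a.e.\ on $X$, are below $g$ and pairwise different. The
constant function $\chi_n$ is large on $I$. By countable completeness we can
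choose $g$ large on $I$ and minimal in the order ``$<$ a.e.''. Since $\beta$ is
a strong limit, $g$ is not bounded below $\beta$ on any non-null set. So we may
assume $g\ge\beta$ everywhere.

Let $J$ consist of the $X\su I$ on which some function that is below $g$ a.e.\
on $X$ is large. It contains the null subsets of $I$ and is closed under
subsets. Gluing witnesses on disjoint sets shows that it is closed under
countable unions. By minimality, $I\notin J$. So for some $\sigma$ the set
$X=\{i\in I:\sigma\text{ is good for }g(i)\}$ is not in $J$.

\smallskip\emph{Stage B.} Choose $F_0\su\prod_{i\in X}g(i)$ consisting of $\chi$
pairwise a.e.\ different functions, and extend it to a maximal such family $F$.
We claim that $|F|=\chi$. By the definition of $J$:
\begin{itemize}
\item[$(\dagger)$] if $f\in F$, $Y\su X$ and $Y\notin J$, then fewer than $\chi$
members of $F$ are below $f$ on $Y$.
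\end{itemize}
If $|F|>\chi$, then by $(\dagger)$ some $f\in F\setminus F_0$ is not below any
member of $F_0$ on any set outside $J$. Thus
$Z_{f'}=\{i\in X:f(i)\le f'(i)\}\in J$ for all $f'\in F_0$. For each $n$, some
set $Z_n$ equals $Z_{f'}$ for at least $\chi_n$ functions $f'\in F_0$. Then
$\chi$ members of $F$ are below $f$ on $X\setminus\bigcup_nZ_n\notin J$,
contrary to $(\dagger)$. So we may write $F=\{f_\xi:\xi<\chi\}$ without
repetitions.

\smallskip\emph{Stage C.} Let $\rho<\beta$. For $i\in X$, let the functions
$\pi_{i,\gamma}:\rho\to g(i)$, $\gamma<g(i)$, witness for this $\rho$ that
$\sigma$ is good for $g(i)$. For $\xi<\chi$, non-null $Y\su X$ and $j<\rho$,
there is at most one $\zeta<\chi$ with
\[
f_\zeta(i)=\pi_{i,f_\xi(i)}(j)\quad\text{for all }i\in Y.
\]
Call it $h_{\xi,Y}(j)$, and put $h_{\xi,Y}(j)=0$ if there is none. This defines
at most $\chi$ functions $\rho\to\chi$.

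Given $h:\rho\to\chi$, choose $S_i\su g(i)$ of size at most $\sigma$ such that
the $\pi_{i,\gamma}$ with $\gamma\in S_i$ cover $j\mapsto f_{h(j)}(i)$. For each
$j<\rho$ there is then $e\in\prod_{i\in X}S_i$ with
$f_{h(j)}(i)=\pi_{i,e(i)}(j)$ for all $i\in X$. By the maximality of $F$, $e$
agrees with some $f_\xi$ on a non-null set $Y$, where $(\xi,Y)$ depends only on
$e$. It follows that $h(j)=h_{\xi,Y}(j)$. So $h$ is covered by at most
$\sigma^{|X|}$ of our functions. Hence $\sigma^{|X|}<\beta$ is good for $\chi$,
a contradiction.
\end{proof}

\end{document}
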